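# Grothendieck's inequality on graphs: a sharp hardness threshold and a sharp spectral lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Grothendieck constant κ(G) of a graph is the worst integrality gap of the semidefinite relaxation of a ±1 quadratic program supported on G. Wu and Yang recently showed that the Lovász theta function does not determine whether κ is bounded. We show that no efficiently computable parameter does, unless P = NP. For every K₀ above the classical Grothendieck constant and every K ≥ K₀, it is NP-hard to distinguish κ(G) ≤ K₀ from κ(G) > K. This threshold for K₀ is sharp. We also prove that κ(G) ≥ c√(log χᵥ(G)) for every graph, where χᵥ is the vector chromatic number, and that this order is optimal.

## 1. Introduction

For a finite simple graph $G=(V,E)$ and $w\in\mathbb R^E$, let
$$\mathrm{sdp}_d(w)=\max\Big\{\sum_{uv\in E}w_{uv}\langle y_u,y_v\rangle:\ y_u\in\mathbb R^d,\ |y_u|\le1\Big\}.$$
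The maximum is attained at unit vectors. Put $\mathrm{ip}=\mathrm{sdp}_1$ and $\mathrm{sdp}=\sup_d\mathrm{sdp}_d$. The *Grothendieck constant* $\kappa(G)$ is the least $K\ge1$ such that $\mathrm{sdp}(w)\le K\,\mathrm{ip}(w)$ for all $w$. Its supremum over bipartite graphs is the classical real Grothendieck constant $K_{\rm Gr}<1.783$.

The *vector chromatic number* $\chi_v(G)$ is the least $t\ge2$ for which there are unit vectors at the vertices with inner product at most $-1/(t-1)$ on every edge. Requiring equality defines $\vartheta(\bar G)$. Thus $\omega(G)\le\chi_v(G)\le\vartheta(\bar G)\le\chi(G)$ whenever $G$ has an edge.

### Previous results

For which graphs does Grothendieck's inequality hold with a bounded constant? Alon, Makarychev, Makarychev and Naor [AMMN] proved
$$c\log\omega(G)\le\kappa(G)\le C\log\vartheta(\bar G)$$
and asked what lower bound $\vartheta(\bar G)$ guarantees. Khot and Naor [KN, §3] asked whether some lower bound tends to infinity with $\vartheta(\bar G)$. That would have characterized bounded $\kappa$ by an efficiently computable parameter. The following is known.

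- Alon and Berger [AB] proved logarithmic lower bounds for random graphs, and for regular graphs whose nontrivial eigenvalues are all small in absolute value.
- Laurent and Varvitsiotis [LV] computed $\kappa$ for $K_5$-minor-free graphs.
- Wu and Yang [WY1] constructed Cayley graphs with $\vartheta(\bar G)=t$ and $\kappa=O((\log t)^{0.951})$. Their certificate also gives $\chi_v=t$. That paper proves further logarithmic lower bounds, but by these examples no lower bound can be logarithmic in $\chi_v$.
- Wu and Yang [WY2] then answered Khot and Naor in the negative: there are graphs with $\vartheta(\bar G)\to\infty$ and $\kappa(G)\to K_{\rm Gr}$.

This leaves open whether another efficiently computable parameter can replace $\vartheta$. I know of no earlier hardness result for approximating $\kappa(G)$. Results such as [ABHKS] concern $\mathrm{ip}(w)$ for given weights. I also know of no earlier lower bound on $\kappa$ that tends to infinity with $\chi_v$.

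### New results

For $K\ge K_0$, let $\mathrm{Gap}(K_0,K)$ be the problem of distinguishing graphs with $\kappa\le K_0$ from graphs with $\kappa>K$.

**Theorem 1.**

(a) If $K_0>K_{\rm Gr}$, then $\mathrm{Gap}(K_0,K)$ is NP-hard for every $K\ge K_0$.

(b) If $K_0<K_{\rm Gr}$, then $\mathrm{Gap}(K_0,K)$ is solvable in polynomial time for all sufficiently large $K$.

Part (a) is the main result. Part (b) is a short consequence of [WY2], included to show sharpness. The case $K_0=K_{\rm Gr}$ is not decided here.

**Corollary 2.** It is NP-hard to approximate $\kappa(G)$ within any constant factor. Moreover, unless P = NP, there is no polynomial-time computable integer-valued function $\psi$ of graphs such that $\psi\le F(\kappa)$ and $\kappa\le F(\psi)$ for some nondecreasing function $F$.

Indeed, testing whether $\psi(G)\le F(2)$ would solve $\mathrm{Gap}(2,K)$ for large $K$.

So no efficient characterization exists. A one-sided version of the Khot–Naor statement does survive, with $\chi_v$ in place of $\vartheta$.

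**Theorem 3.** Every graph with an edge satisfies
$$\kappa(G)\ge\tfrac1{13}\sqrt{\lfloor\log_9\chi_v(G)\rfloor}.$$
For every integer $t\ge3$ there is an abelian Cayley graph with $\chi_v=\chi=t$ and $\kappa=O(\sqrt{\log t})$.

For edge-transitive graphs, averaging a Gram matrix over automorphisms gives $\chi_v(G)=\vartheta(\bar G)$. For them the question of Khot and Naor therefore has a positive answer.

### Method and credits

The starting point is the geometric idea of [LV]: $\kappa(G)$ is the least dilation of the cut polytope that contains the elliptope. A bound on $\kappa$ thus supplies random signs satisfying an *exact* identity on *every* edge. We combine these identities to decode a Label Cover solution from the signs.

From [WY2] I take the use of graphs on words with prescribed sign correlations, and of analytic continuation from probability kernels to signed kernels. Smooth Label Cover is due to Khot [K], and decoding it from linear constraints follows [GRSW, BRS]. Lemma 8 is an elementary substitute for the invariance principle of [MOO]. Random labels combined with the contraction principle, used in §6, also appear in [WY2, §2].

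## 2. Three tools

Let $\mathrm{CUT}(G)\subset\mathbb R^E$ be the convex hull of the vectors $(f_uf_v)_{uv\in E}$ with $f\in\{\pm1\}^V$. By independent rounding, it contains $(\mathbb Ef_uf_v)_{uv\in E}$ for all random variables $f_u\in[-1,1]$. Comparing support functions gives the following.

**Lemma 4** ([LV, Lemma 2.1]). We have $\kappa(G)\le K$ if and only if, for all unit vectors $(x_u)_{u\in V}$, there are random signs $f_u$ with $\mathbb Ef_uf_v=\langle x_u,x_v\rangle/K$ on every edge.

The next lemma is known in essence [BOV, WY1, WY2].

**Lemma 5.** Let $G$ be $t$-colourable. If $d\ge2\ln t+16$, then $\mathrm{sdp}\le8\,\mathrm{sdp}_d$. For each $\varepsilon>0$, if $d\ge d_0(t,\varepsilon)$, then $\mathrm{sdp}_d\ge(1-\varepsilon)\,\mathrm{sdp}$.

*Proof.* Write $q(y)=\sum w_{uv}\langle y_u,y_v\rangle$. Tensoring with regular simplex vectors assigned to the colours shows that $q(r)\ge-(t-1)\max_u|r_u|^2\,\mathrm{sdp}(w)$ for vectors $r_u$ in any Hilbert space.

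Apply a matrix with $d$ rows and independent $N(0,1/d)$ entries to optimal unit vectors, obtaining $g_u$. Let $y_u$ be the nearest point to $g_u$ in the ball of radius $1+\delta$. Since $\Pr(|g_u|>1+s)\le e^{-ds^2/2}$, we have $\mathbb E|g_u-y_u|^2\le\xi:=\frac2de^{-d\delta^2/2}$.

By rotation invariance, $y_u=ag_u+r_u$, where $a$ does not depend on $u$ and $r_u$ is uncorrelated with all entries of the matrix. Then $(1-a)^2+\mathbb E|r_u|^2\le\xi$, so
$$(1+\delta)^2\mathrm{sdp}_d(w)\ge\mathbb Eq(y)=a^2\mathrm{sdp}(w)+\mathbb Eq(r)\ge(1-2\sqrt\xi-t\xi)\,\mathrm{sdp}(w).$$
Take $\delta=1$ for the first claim and $\delta$ small for the second. ∎

**Lemma 6.** Let $q$ be a rational probability distribution on the group $\{\pm1\}^d$. Put $\hat q(\chi)=\mathbb E_q\chi$, and assume $\theta:=\max_{\chi\ne1}|\hat q(\chi)|<1$. Let $m$ be such that all $mq(w)$ are even integers. Let $W$ be a uniformly random word of length $m$ containing each $w$ exactly $mq(w)$ times. For characters $\chi_1,\dots,\chi_m$, let $\chi$ be a most frequent one. Then, uniformly in the characters as $m\to\infty$,
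$$\mathbb E\prod_j\chi_j(W_j)=\prod_j\hat q(\chi\chi_j)+o(1).$$

*Proof.* Since $\prod_j\chi(W_j)=1$, we may assume $\chi=1$. Fix $L$. Any bounded number of entries of $W$ are asymptotically independent with law $q$. This settles the case in which fewer than $L$ characters are nontrivial.

Otherwise, for $m\ge2^dL$, choose $L$ disjoint pairs $(j,j')$ with $\chi_j\ne1=\chi_{j'}$. Swapping the entries in such a pair preserves the law of $W$ and multiplies the product by $\chi_j(W_j)\chi_j(W_{j'})$. Hence the absolute value of the expectation is at most the probability that all $L$ of these multipliers equal 1. This probability is at most $((1+\theta^2)/2)^L+o(1)$. Also $|\prod_j\hat q(\chi_j)|\le\theta^L$. Let $L\to\infty$. ∎

## 3. Letters and influences

Fix a rational $0<\varepsilon\le1/10$. Put $\gamma_0=(1-\varepsilon)^2/K_{\rm Gr}$, and fix a rational $\gamma$ with
$$(1-\varepsilon)^2\gamma_0\le\gamma\le(1-\varepsilon)\gamma_0 .$$
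Note that $\gamma\ge1/3$. For $D\ge2$, let $\mathcal M\subset S^{D-1}$ be a finite set of rational points whose convex hull contains the ball of radius $1-\varepsilon$.

**Lemma 7.** There are a probability space $\Omega$, a map $s:\Omega\to\{\pm1\}^{\mathcal M}$, a bounded symmetric random vector $\zeta:\Omega\to\mathbb R^D$, and a number $\sigma\in[\gamma_0,1]$ such that:

1. $\mathbb E\langle v,\zeta\rangle^2=|v|^2$ and $\mathbb E\langle v,\zeta\rangle^4\le9|v|^4$ for all $v$;
2. $\mathbb Es(y)=0$ and $\mathbb E\,s(y)\zeta=\sqrt\sigma\,y$ for all $y\in\mathcal M$;
3. some coupling of two copies of $\Omega$ satisfies $\mathbb E\,s(y)s'(y')=\gamma_0\langle y,y'\rangle$ for all $y,y'\in\mathcal M$.

*Proof.* Lemma 4 for a complete bipartite graph gives random $\phi,\phi'\in\{\pm1\}^{\mathcal M}$ with correlations $\langle y,y'\rangle/K_{\rm Gr}$. For each $y\in S^{D-1}$, write $(1-\varepsilon)y$ measurably as a convex combination of $\mathcal M$, and take the same combination of the values of $\phi$ and of $\phi'$. This gives random functions $S^{D-1}\to[-1,1]$, again called $\phi,\phi'$, with $\mathbb E\phi(y)\phi'(y')=\gamma_0\langle y,y'\rangle$.

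Swap the two functions with probability $1/2$, multiply both by a common random sign, and compose both with a common Haar element of $O(D)$. The identity persists, and the two functions now have the same invariant law. A point of $\Omega$ consists of $\phi$ together with conditionally independent signs $s(y)$ of mean $\phi(y)$. This gives (3) and $\mathbb Es(y)=0$.

Let $z=D\int\phi(y)y\,dy$, with respect to the uniform probability measure, and define $z'$ likewise. The function $\langle z,\cdot\rangle$ is the orthogonal projection of $\phi$ onto linear functions, so $|z|^2\le D$. By invariance, $\mathbb E\phi(y)z=\sigma y$ for a constant $\sigma$. Integrating gives $\mathbb Ezz^T=\sigma I$, so $\sigma\le1$. Also $\mathbb Ezz'^T=\gamma_0I$, so $\sigma\ge\gamma_0$ by Cauchy–Schwarz. For unit $v$,
$$\mathbb E\langle v,z\rangle^4=\frac{3\,\mathbb E|z|^4}{D(D+2)}\le3\sigma\le9\sigma^2.$$
Take $\zeta=z/\sqrt\sigma$. ∎

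Consider a finite product $\Omega^I$. Let $P_i$ be expectation in coordinate $i$. Let $L_i$ be the orthogonal projection, in coordinate $i$, onto the span of the components of $\zeta$. Define
$$f_S=\prod_{i\in S}L_i\prod_{i\notin S}P_i\,f,\qquad R_\rho=\prod_i(P_i+\rho L_i),\qquad \mathrm{Inf}_i(f)=\sum_{S\ni i}3^{-|S|}\|f_S\|_2^2 .$$
The $f_S$ are orthogonal, $\sum_S\|f_S\|_2^2\le\|f\|_2^2$, and $R_\rho f=\sum_S\rho^{|S|}f_S$.

The operator $R_\rho$ has a signed kernel and need not preserve pointwise bounds. The next lemma says that it nearly does when all influences are small. The bound does not depend on $D$.

**Lemma 8.** If $|f|\le1$ and $F=R_{1/3}f$, then $\|(|F|-2)_+\|_2^4\le\max_i\mathrm{Inf}_i(f)$.

*Proof.* For $\mu\in\mathbb R$ and $\ell=\langle v,\zeta\rangle$, symmetry and Lemma 7(1) give $\mathbb E(\mu+\ell/\sqrt3)^4\le(\mu^2+|v|^2)^2$. So $R_{1/\sqrt3}$ is a contraction from $L^2$ to $L^4$ on one coordinate. The same holds on $\Omega^I$ by the usual tensorization through Minkowski's inequality. Since $R_{1/3}=R_{1/\sqrt3}^2$, we get $\|L_iF\|_4^2\le\mathrm{Inf}_i(f)$.

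Let $\Pi=R_1$, an orthogonal projection. We have $F=\Pi\tilde f$, where $\tilde f=\prod_i(\frac23P_i+\frac13\mathrm{Id})f$ is bounded by 1.

Let $\varphi$ be the odd function equal to $0$ on $[0,1]$, to $(u-1)^2/2$ on $[1,2]$, and to $u-3/2$ on $[2,\infty)$. Then $\varphi'$ is 1-Lipschitz and $u\varphi(u)-|\varphi(u)|\ge(|u|-2)_+^2$. Since $\langle\varphi(F),F\rangle=\langle\Pi\varphi(F),\tilde f\rangle$,
$$\|(|F|-2)_+\|_2^2\le\langle\varphi(F),F\rangle-\|\varphi(F)\|_1\le\|(\mathrm{Id}-\Pi)\varphi(F)\|_2 .$$

For each $i$ we have $F=P_iF+L_iF$. The function $\varphi(P_iF)+\varphi'(P_iF)L_iF$ is fixed by $P_i+L_i$ and differs from $\varphi(F)$ by at most $(L_iF)^2$. The projections $P_i+L_i$ commute, so
$$\|(\mathrm{Id}-\Pi)\varphi(F)\|_2^2\le\sum_i\|(\mathrm{Id}-P_i-L_i)\varphi(F)\|_2^2\le\sum_i\|L_iF\|_4^4\le\sum_i\mathrm{Inf}_i(f)^2 .$$
Finally, $\sum_i\mathrm{Inf}_i(f)\le1$. ∎

## 4. The reduction

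### Label Cover

An instance has disjoint sets of variables $A$ and $B$, a label set $\Sigma_a$ for each variable $a\in A\cup B$, and a distribution on constraints $(a,b)\in A\times B$ with $a$ uniform. Each constraint has a map $\pi_{ab}:\Sigma_a\to\Sigma_b$. It is satisfied if this map sends the label of $a$ to the label of $b$. The *value* is the largest probability that a labelling satisfies a random constraint.

**Lemma 9.** For every $\delta>0$ there is $\Delta$ such that, for every integer $T\ge1$, it is NP-hard to distinguish the following cases.

- **Yes:** some random labelling always satisfies all constraints and gives each variable a uniformly distributed label.
- **No:** the value is less than $\delta$.

This holds for instances whose label sets have bounded size, whose maps have fibres of size at most $\Delta$, and which satisfy $\Pr_b[\pi_{ab}(r)=\pi_{ab}(\tilde r)]\le1/T$ for all $a\in A$ and $r\ne\tilde r$.

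*Proof.* It is NP-hard to distinguish 3-colourable graphs from graphs in which every 3-colouring leaves a fixed positive fraction of the edges monochromatic [P]. Take the edges and vertices as variables. An edge is labelled by one of its six proper colourings, and a vertex by a colour. The constraints compare an edge with an endpoint. In the No case the value is bounded away from 1. By the parallel repetition theorem [R], some $\ell$-fold repetition has value less than $\delta$. Its fibres have size $\Delta=2^\ell$.

Let $A$ consist of the $T$-tuples of $\ell$-tuples of edges. Obtain $b$ from $a$ by replacing a random one of its $T$ entries by an $\ell$-tuple of random endpoints. Conditioning on the index of that entry and on the other entries shows that the value does not increase. Two distinct labels can have the same image only if they differ in the replaced entry alone, which has probability at most $1/T$.

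In the Yes case, use a proper colouring, with an independent random permutation of the colours in each of the $\ell T$ slots. ∎

### Constants

Given $K\ge K_0>K_{\rm Gr}$, choose the following in order. None depends on the instance.

1. Take $\varepsilon$ as in §3 with $(1+\varepsilon)(1-\varepsilon)^{-7}K_{\rm Gr}\le K_0$, and fix $\gamma_0,\gamma$.
2. Take an integer $k_0$ with $(1-\varepsilon)^{k_0}\le1/(4K)$. Put $\beta=9^{-k_0}/(4K)$ and $d=\lceil64/\beta\rceil$.
3. Take a finite $\mathcal N\subset S^{d-1}$ containing the basis $e_1,\dots,e_d$, with $\max_{x\in\mathcal N}\langle x,v\rangle\ge|v|/2$ for all $v$. Put $\tau=|\mathcal N|^{-4}/4$, and take an even integer $h\ge1/(\varepsilon^6\tau)$.
4. Apply Lemma 9 with $\delta=\tau^2/(8h)$ and $T\ge64\Delta/\tau$.
5. Take an integer $t\ge\max\{6K,\ 3|\mathcal N|^2(1+\sqrt d)^2,\ 6/(\varepsilon^2\tau),\ 3072\Delta h/\tau^2\}$.
6. Take $D\ge\max\{2,d_0(t,\varepsilon)\}$, and $\mathcal M,\Omega,\sigma$ as in §3. Put $c=\gamma/\sigma$, so that $1/3\le c\le1-\varepsilon$. Put $\lambda=\varepsilon/\big(\binom t2|\mathcal M|^2\big)$.
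7. Take $N$ large, as specified in §5. Then take $m$ as specified below.

### The graph

For $\mathbf a\in(A\cup B)^h$, let $I(\mathbf a)=\{(g,r):g\in[h],\ r\in\Sigma_{a_g}\}$. Call $\mathbf a,\mathbf a'$ *compatible* if they are equal, or if they differ in exactly one entry and the two variables there form a constraint.

For a compatible pair and $g\in[h]$, define a law $\mu_g$ on $\Sigma_{a_g}\times\Sigma_{a'_g}$. If $a_g=a'_g$, it is the law of $(r,r)$ with $r$ uniform. Otherwise it is the law of $(r,\pi(r))$ with $r$ uniform, in the appropriate order.

Let $\mathcal P$ be the group of words in $\{\pm1\}^m$ with an even number of minus signs. A vertex of $G$ is a tuple $u=(\mathbf a,k,x,\mathbf s,p)$, where:

- $\mathbf a\in(A\cup B)^h$, $k\in[t]$ is a colour, and $x\in\mathcal N$;
- $\mathbf s$ consists of a letter $s_{g,r,j}\in\{\pm1\}^{\mathcal M}$ for each $(g,r,j)\in I(\mathbf a)\times[N]$;
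- $p$ consists of a word $p_{yy'}\in\mathcal P$ for each $(y,y')\in\mathcal M^2$.

For vertices $u,u'$ with $k<k'$ and $\mathbf a,\mathbf a'$ compatible, define
$$M_{yy'}=\frac1{Nh}\sum_{j,g}\mathbb E_{(r,r')\sim\mu_g}\,s_{g,r,j}(y)\,s'_{g,r',j}(y'),\qquad e_{yy'}=\frac{\gamma\langle y,y'\rangle-M_{yy'}}{\lambda}.$$
Join $u$ and $u'$ if and only if
$$\langle p_{yy'},p'_{yy'}\rangle/m=e_{yy'}\quad\text{for all }y,y'\in\mathcal M.\tag{1}$$
There are no other edges. The entry $x$ does not affect adjacency.

The possible values of $e_{yy'}$ lie in a finite set of rationals that depends neither on the instance nor on $m$. For each such value $e\in[-\frac12,\frac12]$, let $W_e$ be uniform among the words of $\{\pm1\}^m$ with coordinate sum $em$. By Lemma 6 for the group $\{\pm1\}$, we can choose $m$ so that each $W_e$ exists, lies in $\mathcal P$, and satisfies
$$|\mathbb E\chi(W_e)|\le|e|+1/N\quad\text{for every nontrivial character }\chi\text{ of }\mathcal P.\tag{2}$$

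The graph has $O((|A|+|B|)^h)$ vertices and can be built in polynomial time.

### Completeness

Suppose we are in the Yes case. Assign any $y_u\in\mathcal M$ to each vertex $u$.

Choose the random satisfying labelling $\ell$, and independent uniform $g\in[h]$ and $j\in[N]$. Let $u$ output $s_{g,\ell(a_g),j}(y_u)$. For compatible tuples, $(\ell(a_g),\ell(a'_g))$ has law $\mu_g$. Hence the edge vector $(M_{y_uy_{u'}})_{uu'}$ lies in $\mathrm{CUT}(G)$.

Next fix colours $k<k'$ and points $y,y'\in\mathcal M$. Choose a common random coordinate in $[m]$. A vertex outputs that coordinate of its word $p_{yy'}$ if its colour and assigned point are $(k,y)$ or $(k',y')$, and outputs 0 otherwise. By (1), the correlation is $e_{yy'}$ on edges between these two classes, and it is 0 on all other edges. Summing over all choices shows that $(\lambda e_{y_uy_{u'}})_{uu'}\in\varepsilon\,\mathrm{CUT}(G)$.

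Adding the two vectors gives $(\gamma\langle y_u,y_{u'}\rangle)_{uu'}\in(1+\varepsilon)\mathrm{CUT}(G)$. Now replace arbitrary vectors $v_u$ in the unit ball of $\mathbb R^D$ by independent random points of $\mathcal M$ with means $(1-\varepsilon)v_u$. This gives $\gamma(1-\varepsilon)^2\mathrm{sdp}_D\le(1+\varepsilon)\,\mathrm{ip}$. Since $G$ is $t$-colourable, Lemma 5 yields
$$\kappa(G)\le\frac{1+\varepsilon}{\gamma(1-\varepsilon)^3}\le K_0 .$$

## 5. Soundness

Assume $\kappa(G)\le K$. We show that the Label Cover instance has value at least $\delta$.

Apply Lemma 4, giving each vertex its own entry $x$. We obtain random signs $f(u)$ with
$$\mathbb Ef(u)f(u')=\langle x,x'\rangle/K\quad\text{on every edge.}\tag{3}$$
For $\omega\in\Omega^{I(\mathbf a)\times[N]}$, let $\mathbf s(\omega)$ be the result of applying $s$ in each coordinate. Define random functions with values in $[-1,1]$ by
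$$f^k_{\mathbf a,x}(\omega)=\mathbb E_p\,f(\mathbf a,k,x,\mathbf s(\omega),p),\qquad f_{\mathbf a,x}=\frac1t\sum_kf^k_{\mathbf a,x},$$
where $p$ is uniform. *Group $g$* means the set of coordinates $(g,r,j)$ with first entry $g$.

### Signed tests

Let $\mathbf a,\mathbf a'$ be compatible. Let $J$ send a function to the constant equal to its mean. Call an operator $Q:L^2(\Omega^{I(\mathbf a')})\to L^2(\Omega^{I(\mathbf a)})$ *admissible* if it has a bounded kernel, $Q1=1$, $Q^*1=1$, $\|Q-J\|<1$, and
$$\frac1h\sum_g\mathbb E_{(r,r')\sim\mu_g}\langle s_{g,r}(y),Q\,s_{g,r'}(y')\rangle=\gamma\langle y,y'\rangle\quad(y,y'\in\mathcal M).\tag{4}$$
The kernel may take negative values.

**Lemma 10.** Let $Q$ be admissible. If $N$ is large enough in terms of $Q$ and the constants in items 1–6, then for all $x,x'\in\mathcal N$,
$$\big|\mathbb E\langle f_{\mathbf a,x},Q^{\otimes N}f_{\mathbf a',x'}\rangle-\langle x,x'\rangle/K\big|\le3/t.\tag{5}$$

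*Proof.* Fix colours $k<k'$. Given $\omega,\omega'$, let $e^*=\max_{y,y'}|e_{yy'}|$. Suppose $e^*\le1/2$. Take $p$ uniform and put $p'_{yy'}=p_{yy'}W_{e_{yy'}}$, with independent words $W$. The resulting two vertices are always adjacent. Average (3) over $p,p'$, and apply (2) and Parseval's identity on $\mathcal P^{\mathcal M^2}$. This gives
$$\big|\mathbb Ef^k_{\mathbf a,x}(\omega)f^{k'}_{\mathbf a',x'}(\omega')-\langle x,x'\rangle/K\big|\le4e^*+1/N.\tag{6}$$
If $e^*>1/2$, then (6) is trivial.

Suppose the $N$ positions of $(\omega,\omega')$ are drawn independently from a coupling whose operator satisfies (4). Then each $e_{yy'}$ has mean zero and variance at most $1/(\lambda^2N)$. So the right side of (6) has mean at most $\xi_N:=4|\mathcal M|/(\lambda\sqrt N)+1/N$.

We construct one such coupling. Let $h'\in\{h-1,h\}$ be the number of indices $g$ with $a_g=a'_g$. Put $\theta=\gamma h/(\gamma_0h')$, which is less than 1 because $h>1/\varepsilon$. With probability $\theta$, couple corresponding coordinates in these $h'$ groups independently by Lemma 7(3), and draw any remaining coordinates independently. With probability $1-\theta$, draw everything independently. The operator $Q_0$ of this coupling satisfies (4) and $\|Q_0-J\|\le\theta$.

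For complex $z$, put $Q_z=(1-z)Q_0+zQ$ and
$$\Phi(z)=\mathbb E\langle f^k_{\mathbf a,x},Q_z^{\otimes N}f^{k'}_{\mathbf a',x'}\rangle-\langle x,x'\rangle/K,$$
with the pairing extended bilinearly. This is a polynomial in $z$. The set $\mathcal D=\{z:\|Q_z-J\|<1\}$ is open and convex, and contains $[0,1]$. On $\mathcal D$ we have $\|Q_z\|=1$, so $|\Phi|\le2$.

The coupling $Q_0$ dominates $1-\theta$ times the product measure, and $Q$ has a bounded kernel. Hence $Q_z$ is a genuine coupling for $z$ in an interval $[0,z_0]$ with $0<z_0\le1$. It satisfies (4), so $|\Phi|\le\xi_N$ on this interval.

Neither $\mathcal D$ nor $z_0$ depends on $N$. By Montel's theorem and the identity theorem, any sequence of holomorphic functions bounded by 2 on $\mathcal D$ that tends to 0 on $[0,z_0]$ also tends to 0 at $z=1$. Therefore $|\Phi(1)|\le1/t$ for large $N$, uniformly in the instance and in the law of $f$.

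The case $k>k'$ follows by using $Q^*$. Equal colours make up a $1/t$ fraction of all pairs, and each has error at most 2. Averaging proves (5). ∎

The operators used below depend only on the constants in items 1–6, the label sets and the maps $\pi_{ab}$. They form a finite list independent of the instance. Choose $N$ so that (5) holds for all of them.

### Step 1: some coordinate is influential

Fix $\mathbf a$ and write $f_x=f_{\mathbf a,x}$. By Lemma 7(2), the operator
$$\prod_{(g,r)}(P_{g,r}+c_gL_{g,r})\tag{7}$$
is admissible for $(\mathbf a,\mathbf a)$ whenever the numbers $c_g\in[0,1)$ have mean $c$. In particular, (5) holds with $Q^{\otimes N}=R_c$.

Put $F_x=R_{1/3}f_x$ and $\mathbf F=(F_{e_1},\dots,F_{e_d})$. By (5), $\mathbb E\sum_Sc^{|S|}\|(f_x)_S\|_2^2\ge1/(2K)$. Sets with $|S|>k_0$ contribute at most $1/(4K)$. Therefore $\mathbb E\|F_x\|_2^2\ge\beta$, and $\mathbb E\|\mathbf F\|_2^2\ge d\beta\ge64$.

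Next let $\psi=f_x-\sum_lx_lf_{e_l}$. When $\mathbb E\langle\psi,R_c\psi\rangle$ is expanded using (5), the main terms cancel. Since $c\ge1/9$,
$$\mathbb E\|F_x-\langle x,\mathbf F\rangle\|_2^2\le\mathbb E\langle\psi,R_c\psi\rangle\le3(1+\sqrt d)^2/t\le|\mathcal N|^{-2}.$$

By the choice of $\mathcal N$, we have pointwise
$$\tfrac12|\mathbf F|\le2+\sum_{x\in\mathcal N}(|F_x|-2)_++\sum_{x\in\mathcal N}|F_x-\langle x,\mathbf F\rangle|.$$
Take $L^2$ norms over both $\omega$ and $f$. The left side has norm at least 4, and the last sum has norm at most 1. Lemma 8 and Jensen's inequality give $\sum_x(\mathbb E\max_i\mathrm{Inf}_i(f_x))^{1/4}\ge1$. By Jensen's inequality again, for uniform $x\in\mathcal N$,
$$\mathbb E_x\mathbb E\max_i\mathrm{Inf}_i(f_x)\ge|\mathcal N|^{-4}=4\tau.\tag{8}$$

### Step 2: little weight meets a group twice

Let $n_g(S)$ be the number of elements of $S$ in group $g$. Call $S$ *crowded* if some $n_g(S)\ge2$. Put $C_x=\sum_{S\text{ crowded}}c^{|S|}\|(f_x)_S\|_2^2$.

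Choose $\nu\in\{\pm1\}^h$ uniformly subject to $\sum_g\nu_g=0$, and use (7) with $c_g=c(1+\varepsilon\nu_g)\le1-\varepsilon^2$. In the $N$th tensor power, a set $S$ of size $n$ receives the multiplier $c^n\prod_g(1+\varepsilon\nu_g)^{n_g(S)}$.

For independent signs, this multiplier would have mean at least $c^n$, and at least $c^n(1+\varepsilon^2)$ if $S$ is crowded. Any set of at most $n$ entries of $\nu$ is within total variation distance $n^2/h$ of independent signs, by comparing sampling with and without replacement. So the mean changes by at most $n^2(1-\varepsilon^2)^n/h\le1/(\varepsilon^4h)$.

Comparing (5) for these operators with (5) for $R_c$ gives
$$\varepsilon^2\,\mathbb EC_x\le6/t+1/(\varepsilon^4h),\qquad\text{so}\qquad\mathbb EC_x\le2\tau.$$

For $i=(g,r,j)$, define
$$v_{\mathbf a,x}(i)=R_{1/\sqrt3}\,\mathbb E_{\text{group }g}[f_{\mathbf a,x}\,\zeta_i].$$
Here all coordinates of group $g$ are integrated out, and $R_{1/\sqrt3}$ acts on the rest. Thus $v_{\mathbf a,x}(i)$ is an $\mathbb R^D$-valued function of the other groups. Its squared $L^2$ norm is the sum of $3^{1-|S|}\|(f_x)_S\|_2^2$ over the sets $S$ that meet group $g$ exactly in $\{i\}$. Consequently, for every $g$ and every $i$,
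$$\sum_{r,j}\|v_{\mathbf a,x}(g,r,j)\|^2\le1,\qquad\mathrm{Inf}_i(f_x)\le\|v_{\mathbf a,x}(i)\|^2+C_x.\tag{9}$$
By (8), the random variable $\max_i\|v_{\mathbf a,x}(i)\|^2\in[0,1]$ has mean at least $2\tau$. Hence, for every $\mathbf a$,
$$\Pr_{f,x}\big[\max_i\|v_{\mathbf a,x}(i)\|^2\ge\tau\big]\ge\tau.\tag{10}$$

### Step 3: the vectors respect the constraints

Let $(a,b)$ be a constraint with map $\pi$. Suppose $a_g=a$, and obtain $\mathbf a'$ from $\mathbf a$ by replacing this entry with $b$. We claim that
$$\mathbb E\sum_{j}\sum_{r'\in\Sigma_b}\Big\|\sum_{r\in\pi^{-1}(r')}v_{\mathbf a,x}(g,r,j)-v_{\mathbf a',x}(g,r',j)\Big\|^2\le\frac{48\Delta}t.\tag{11}$$

Put $\eta=1/(4\Delta)$ and $c'=(hc-\eta)/(h-1)$. Then $c\le c'<1$. Define maps from $L^2(\Omega^{\Sigma_a})$ and $L^2(\Omega^{\Sigma_b})$ to $\mathbb R\oplus(\mathbb R^D)^{\Sigma_b}$ by
$$V\psi=\Big(\mathbb E\psi,\ \Big(\sqrt\eta\sum_{r\in\pi^{-1}(r')}\mathbb E\psi\zeta_r\Big)_{r'}\Big),\qquad V'\psi=\Big(\mathbb E\psi,\ \big(\sqrt\eta\,\mathbb E\psi\zeta_{r'}\big)_{r'}\Big).$$
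Let $U=V\otimes R_{\sqrt{c'}}$ and $U'=V'\otimes R_{\sqrt{c'}}$, where the second factor acts on the other $h-1$ groups at one position.

Both maps send 1 to the same unit vector. Both send mean-zero functions into its orthogonal complement, with norm at most $\max(1/2,\sqrt{c'})<1$. For each of $U^*U$, $U^*U'$ and $U'^*U'$, the term of (4) for group $g$ equals $\eta\sigma\langle y,y'\rangle$, and each other term equals $c'\sigma\langle y,y'\rangle$. The average is $\gamma\langle y,y'\rangle$. The kernels are bounded because $\zeta$ is. So all three operators are admissible, and (5) gives
$$\mathbb E\|U^{\otimes N}f_{\mathbf a,x}-U'^{\otimes N}f_{\mathbf a',x}\|^2\le12/t .$$

For each $(j,r')$, consider the orthogonal summand of the target space in which the $j$th factor $\mathbb R\oplus(\mathbb R^D)^{\Sigma_b}$ is restricted to its $r'$th copy of $\mathbb R^D$, and every other such factor to $\mathbb R$. Keep only these summands, and apply the contraction $R_{1/\sqrt{3c'}}$ to the other groups. What remains is $\sqrt\eta$ times the differences in (11). This proves the claim.

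### Step 4: decoding

Independently choose $f$, a uniform $x\in\mathcal N$, a uniform $g\in[h]$, and a uniform $\mathbf a\in A^h$. Choose a random constraint $(a,b)$ at $a=a_g$, and form $\mathbf a'$ as in Step 3. Abbreviate $v(r,j)=v_{\mathbf a,x}(g,r,j)$ and $v'(r',j)=v_{\mathbf a',x}(g,r',j)$.

Once $f$, $x$, $g$ and the entries of $\mathbf a$ other than $a_g$ are fixed, the following rules label every variable.

- For $a\in A$, take a pair $(r,j)$ maximizing $\|v(r,j)\|$, with ties broken in a fixed order. Give $a$ the label $r$.
- For $b\in B$, list all $r'$ with $\max_j\|v'(r',j)\|^2\ge\tau/4$. Give $b$ a uniform element of this list, or any label if the list is empty. By (9), the list has at most $4/\tau$ elements.

By (10), the maximizing pair satisfies $\|v(r,j)\|^2\ge\tau$ with probability at least $\tau/h$. This pair does not depend on $b$. Cauchy–Schwarz, Lemma 9 and (9) give
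$$\mathbb E_b\Big\|\sum_{\tilde r\ne r,\ \pi(\tilde r)=\pi(r)}v(\tilde r,j)\Big\|^2\le\Delta\sum_{\tilde r\ne r}\Pr_b[\pi(\tilde r)=\pi(r)]\,\|v(\tilde r,j)\|^2\le\frac\Delta T\le\frac\tau{64}.$$
So, conditionally on everything except $b$, this squared norm is at most $\tau/16$ with probability at least $3/4$. By Markov's inequality, the sum in (11) exceeds $\tau/16$ with probability at most $768\Delta/(t\tau)\le\tau/(4h)$.

All three good events therefore occur with probability at least $\tau/(2h)$. When they do,
$$\|v'(\pi(r),j)\|\ge\sqrt\tau-\tfrac14\sqrt\tau-\tfrac14\sqrt\tau=\tfrac12\sqrt\tau,$$
so $\pi(r)$ is on the list of $b$. The constraint is thus satisfied with probability at least $\frac\tau{2h}\cdot\frac\tau4=\delta$.

Hence $\kappa(G)>K$ in the No case. Together with completeness, this proves Theorem 1(a). ∎

**Proof of Theorem 1(b).** By [WY2, Theorem 2.1], $\kappa(H_n)\to K_{\rm Gr}$ for every sequence of bipartite graphs whose average degrees tend to infinity. Every graph has a bipartite subgraph with at least half its edges, and $\kappa$ is monotone under subgraphs. So there is $k$ such that $\kappa(G)>K_0$ whenever $G$ has a subgraph of minimum degree at least $k$. If $G$ has no such subgraph, it is $k$-colourable, and $\kappa(G)\le C\log k$ by [AMMN]. Repeatedly deleting vertices of degree less than $k$ decides which case holds. ∎

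## 6. Proof of Theorem 3

We use the formula [Ga, Bi]
$$\chi_v(G)=\max_W\Big(1+\frac{\lambda_{\max}(W)}{|\lambda_{\min}(W)|}\Big),\tag{12}$$
where $W$ ranges over nonzero, symmetric, entrywise nonnegative matrices supported on the edges. The constants of §§3–5 are no longer in use.

### The lower bound

Let $t=\chi_v(G)$, $K=\kappa(G)$ and $d=\lfloor\log_9t\rfloor$. We may assume $d\ge1$.

Take an optimal $W$ with a nonnegative unit Perron vector $p$, and restrict to the support of $p$. The matrix $P_{ij}=W_{ij}p_j/(\lambda_{\max}p_i)$ is stochastic and self-adjoint on $L^2(\pi)$, where $\pi_i=p_i^2$. Its eigenvalues are at least $-1/(t-1)$. Hence $B=\frac1tI+(1-\frac1t)P$ is stochastic and $0\preceq B\preceq I$. If a random scalar- or vector-valued function $u$ has $\mathbb E\langle u_i,u_j\rangle=0$ on all edges, then
$$\mathbb E\|Bu\|_\pi^2\le\mathbb E\langle u,Bu\rangle_\pi=\tfrac1t\,\mathbb E\|u\|_\pi^2.\tag{13}$$

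Give the vertices independent uniform labels $x_i\in S^{d-1}$. By Lemma 4, choose signs $f_i$ with $\mathbb E[f_if_j\mid x]=\langle x_i,x_j\rangle/K$ on edges. (A triangulation of the cut polytope makes this choice measurable.) Put $z=B(fx)$, an $\mathbb R^d$-valued function on the vertices. Since $\mathbb E\langle x_i,x_j\rangle^2=1/d$ for $i\ne j$,
$$\frac1{dK}\le\mathbb E\langle fx,B(fx)\rangle_\pi\le\mathbb E\sum_i\pi_i|\langle x_i,z_i\rangle|.\tag{14}$$

*The vectors $z_i$ are short.* Let $Y$ be a maximal 1-separated subset of $S^{d-1}$. Then $|Y|\le3^d$, and the caps $\{x:\langle x,y\rangle\ge1/2\}$ for $y\in Y$ cover the sphere. Let $\psi_y$ be the indicator of such a cap divided by its measure. Then $\int\psi_y=1$, $\int\psi_y^2\le3^d$, and $\int\psi_y(x)x\,dx=\alpha y$ with $\alpha\ge1/2$.

The function $\rho_y=\psi_y-\alpha d\langle\cdot,y\rangle$ is orthogonal to all linear functions, and $\int\rho_y^2\le3^d$. Thus (13) applies to $u_i=f_i\rho_y(x_i)$. By independence it also applies to $u_i=\psi_y(x_i)-1$. Since $B$ is stochastic and $\psi_y\ge0$,
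$$\alpha d\langle y,z\rangle=B(f\psi_y)-B(f\rho_y)\le1+|B(\psi_y-1)|+|B(f\rho_y)|.$$
At each vertex, maximize over $y\in Y$. The left side becomes at least $d|z|/4$. Bound each maximum on the right by the square root of the sum of squares over $y$. By (13), each has mean at most $\sqrt{9^d/t}\le1$. Therefore
$$\mathbb E\sum_i\pi_i|z_i|\le12/d.\tag{15}$$

*Decoupling $z_i$ from $x_i$.* The function $z$ lies in the deterministic set $\mathcal Z=\{Bu:|u_i|\le1\text{ for all }i\}$. For fixed $v\in\mathbb R^d$ we have $\mathbb E|\langle x_i,v\rangle|\le|v|/\sqrt d$. Let $\epsilon_i$ be independent uniform signs. Symmetrization, followed by the contraction principle for the 1-Lipschitz map $|\cdot|$ [LT, Chapter 4], gives
$$\mathbb E\sup_{v\in\mathcal Z}\sum_i\pi_i\Big(|\langle x_i,v_i\rangle|-\frac{|v_i|}{\sqrt d}\Big)\le2\,\mathbb E\sup_{v\in\mathcal Z}\sum_i\pi_i\epsilon_i\langle x_i,v_i\rangle\le2\,\mathbb E\|B(\epsilon x)\|_\pi\le\frac2{\sqrt t}.$$
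The last step is (13). Combining this with (14) and (15),
$$\frac1{dK}\le\frac{12}{d^{3/2}}+\frac2{3^d}\le\frac{13}{d^{3/2}}.$$
So $K\ge\sqrt d/13$.

### Sharpness

Let $d$ be the least perfect square that is at least $2\ln t+16$. On $\Gamma=\{\pm1\}^d$, consider the rational probability distribution
$$q(w)=2^{-d-1}\Big(1+d^{-1/2}\sum_lw_l\Big)^2 .$$
The coefficient $\hat q(\chi)$ equals $1$, $d^{-1/2}$ or $1/d$ when $\chi$ has degree 0, 1 or 2, respectively. It is 0 in higher degrees.

Let $G$ be the Cayley graph on $\mathbb Z_t\times\Gamma^m$ whose generators are the pairs $(k,W)$ with $k\ne0$ and $W$ a word of composition $mq$. Its normalized eigenvalues have the form $\mu$ or $-\mu/(t-1)$, where $\mu=\mathbb E\prod_j\chi_j(W_j)$. By Lemma 6, $-o(1)\le\mu\le1$. So for a suitable large $m$, all normalized eigenvalues are at least $-1/(t-1)$. Then (12) gives $\chi_v(G)\ge t$. The first coordinate is a proper $t$-colouring, so $\chi_v(G)=\chi(G)=t$.

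Khintchine's inequality states that $\mathbb E_{z\in\Gamma}|\langle v,z\rangle|\ge|v|/\sqrt3$. By separation, for each $y$ in the unit ball of $\mathbb R^d$ there is $a_y:\Gamma\to[-1,1]$ with $\mathbb E\,a_y(z)z=y/\sqrt3$. Replacing $a_y$ by its odd part, we may assume that it is odd.

Suppose vectors in this ball are assigned to the vertices. Choose common uniform $j\in[m]$ and $\xi\in\Gamma$. A vertex $(k,z)$ with vector $y$ outputs $a_y(\xi z_j)$. On every edge, $z_jz'_j$ has law exactly $q$, and $\xi z_j$ is uniform and independent of it. The correlation on that edge is therefore
$$\sum_\chi\hat q(\chi)\,\hat a_y(\chi)\,\hat a_{y'}(\chi)=\frac{\langle y,y'\rangle}{3\sqrt d}.$$
Hence $\mathrm{sdp}_d\le3\sqrt d\;\mathrm{ip}$, and Lemma 5 gives $\kappa(G)\le24\sqrt d=O(\sqrt{\log t})$. ∎
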